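\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\ro}{\mathrm{o}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\rA}{\mathrm{A}}
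\newcommand{\mri}{\mathrm{i}}
\newcommand{\kt}{k_{\mathrm{t}}}
\newcommand{\Ccor}{C_{\mathrm{cor}}}
\newcommand{\Dmin}{\triangle_{\min}}
\newcommand{\del}{\partial}
\newcommand{\oG}{\overline{G}}
\newcommand{\oB}{\overline{B}}
\newcommand{\srd}{\,\mathrm{d}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A direct approach to well-posedness and stability of a landfast ice model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandt and Mehlmann recently proved three main theorems on a regularized model of landfast sea-ice: local strong well-posedness, exponential convergence for data near constant equilibria, and existence of time-periodic solutions.
We give a shorter proof of all three.
The local result follows from the convexity of the stress potential, standard linear maximal regularity, and one fixed point estimate.
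The same estimate and an energy inequality show that, near a constant state, a fixed time step contracts the distance between solutions of equal mass.
The other two results follow by iterating this step.
No functional calculus, spectral analysis of the linearization, or abstract theorem on quasilinear equations is needed.
The argument also removes the smallness assumptions on the stress regularization at maximal tensile strength and on the basal stress.
\end{abstract}

\maketitle

\section{Introduction}

Along Arctic coasts, sea-ice can be held in place by grounded ridges and by its own resistance to tension.
Lemieux et al.~\cite{Lem} describe such landfast ice by adding a basal stress and a tensile strength to the viscous-plastic model of Hibler \cite{Hib}.

Strong solutions of regularized versions of Hibler's model were constructed in \cite{BDHH,LTT,Bra}, and time-periodic ones in \cite{BH}.
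Generalized solutions of the unregularized momentum equation are studied in \cite{DGH,Sch}.
The analysis of the landfast model is due to Brandt and Mehlmann \cite{BM}.
Their three main results concern the system with diffusive balance laws.
They are local strong well-posedness \cite[Thm.~3.1]{BM}, stability of constant equilibria \cite[Thm.~4.1]{BM}, and existence of time-periodic solutions \cite[Thm.~5.2]{BM}.
Each is derived from a different abstract theorem.
In this article, we obtain all three from one construction.

Our approach is as follows.
We write the system as $u'+\cA(u)u=F(t,u)$, where $F$ vanishes in the absence of external data.
Transport, pressure, Coriolis force and basal stress are all placed in $\cA(u)$, in such a way that $\cA(u)$ annihilates every constant state at rest.
Freezing the coefficients at such a state then already gives the linearization, so the error estimate behind local existence also controls the linearization error.
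For the frozen problem, an energy inequality and parabolic smoothing yield a norm in which a fixed time step is a strict contraction on functions of zero mass.
By the error estimate, the nonlinear time step is a contraction as well.
Iterating it gives stability, and the fixed point of the period map gives the periodic solution.

\subsection{Relation to previous work and main contributions}
\

The closest works are \cite{BM} and its predecessors \cite{BDHH,BH}.
Like them, we quote linear $\rL^p$-$\rL^q$-theory.
The two statements we use, from \cite{DHP} and \cite{PS}, are recorded in Appendix~\ref{sec:app}.
No result on sea-ice models is used.
Compared with \cite{BM}, the following steps are no longer needed.
\begin{enumerate}[(1)]
\item For local well-posedness: the componentwise study of the symbol, strong normal ellipticity, the $\mathcal H^\infty$-calculus and its perturbation theory, fractional power domains, and the abstract quasilinear existence theorem.
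\item For stability: the location of the spectrum, the classification of nearby equilibria, the semi-simplicity of the eigenvalue zero, the generalized principle of linearized stability \cite{PSZ}, and the separate treatment of maximal tensile strength $\kt=1$.
\item For periodic solutions: the Arendt--Bu theorem, its quasilinear version, and a second set of nonlinear estimates.
\end{enumerate}
The conclusions also become stronger.
In \cite{BM}, the regularization parameter $\Dmin$ has to be small if $\kt=1$, and the basal stress parameter $k_2$ has to be small in the periodic problem for grounded ice.
We need neither condition.
Moreover, the stability theorem allows for Coriolis force, water drag and basal stress, and the periodic solution is exponentially attracting.
The additional result \cite[Thm.~3.8]{BM} on balance laws without diffusion is not treated here.

The individual tools are known.
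The convex structure of Hibler's stress is exploited, e.g., in \cite{SMLS,DGH}, and inequality \eqref{eq:convex} appears in coordinates in \cite[Sec.~4]{BDHH}.
The use of Plancherel's theorem for strongly elliptic Dirichlet problems is classical.
The fixed point scheme is that of Cl\'ement and Li \cite{CL} and K\"ohne, Pr\"uss and Wilke \cite{KPW}.
Our energy modifies the one in \cite[Lemma~4.2]{BM}, and mean-zero spaces also occur in \cite{BM}.
That conserved quantities can select the limiting equilibrium is well known, see the introduction of \cite{MW} and, for sea-ice, \cite[Sec.~2]{BDHH}.
Combining a weak and a strong norm to get a contraction is familiar from inequalities of Doeblin--Fortet type.
Deducing periodic solutions from stability goes back to Serrin \cite{Ser}, see Valli \cite{Val} for compressible fluids.

Section~\ref{sec:model} describes the model.
The three theorems are stated and proved in Sections~\ref{sec:local}, \ref{sec:global} and~\ref{sec:per}, and Section~\ref{sec:concl} contains closing remarks.

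\section{Governing equations}\label{sec:model}

Let $G\subset\bR^2$ be a bounded $\rC^2$-domain with outer unit normal $\nu$.
The unknown $u=(v,h,A)$ consists of the velocity, the mean thickness and the concentration of the ice.
We fix constants
\[
\rho,\,P^*,\,c^*,\,d_\rh,\,d_\rA,\,\Dmin,\,v_\rb>0,\qquad e\ge1,\qquad \kt\in[0,1],\qquad k_2\ge0,
\]
as well as real numbers $\Ccor$, $c_\ra$, $c_\ro$, $\alpha_\rb$ and $h_{\mathrm{crit}}$.

For $d\in\bR^{2\times2}$, set $\bS d=(\tr d)I+e^{-2}\bigl(d+d^\top-(\tr d)I\bigr)$.
The map $\bS$ is symmetric for the Frobenius product, and
\begin{equation}\label{eq:S}
\bS d:d=(d_{11}+d_{22})^2+e^{-2}\bigl((d_{11}-d_{22})^2+(d_{12}+d_{21})^2\bigr)\ge0.
\end{equation}
The regularized strain rate is $\psi(\nabla v)$, where $\psi(d)=(\Dmin^2+\bS d:d)^{1/2}$ and $(\nabla v)_{ik}=\del_kv_i$.
Note that $\rD\psi(d)=\bS d/\psi(d)$.
With the ice strength $P=P^*h\exp(-c^*(1-A))$, the stress is
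\begin{equation}\label{eq:stress}
\sigma=\frac P2\,\Sigma(\nabla v),\qquad \Sigma(d)=(1+\kt)\rD\psi(d)-(1-\kt)I.
\end{equation}
The drag law and the basal stress are given by
\[
\phi(v)=|v|v,\qquad f_\rb=-\frac{k_2(h-h_{\mathrm{crit}})_+\exp(-\alpha_\rb(1-A))}{|v|+v_\rb}\,v .
\]
Write $v^\perp=(-v_2,v_1)$.
Given wind and ocean velocities $v_\ra$, $v_\ro$ and a source $f=(f_{\mathrm{ice}},f_\rh,f_\rA)$, we study
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
\del_tv+(v\cdot\nabla)v&=\frac1{\rho h}\bigl(\dv\sigma+c_\ra\phi(v_\ra)+c_\ro\phi(v-v_\ro)+f_\rb\bigr)\\
&\quad-\Ccor(v-v_\ro)^\perp+f_{\mathrm{ice}}&&\text{in }G,\\
\del_th+\dv(vh)&=d_\rh\Delta h+f_\rh&&\text{in }G,\\
\del_tA+\dv(vA)&=d_\rA\Delta A+f_\rA&&\text{in }G,\\
v=0,\quad\del_\nu h&=\del_\nu A=0&&\text{on }\del G.
\end{aligned}
\right.
\end{equation}

\begin{rem}
In the notation of \cite{BM}, we have $c_\ra=C_\ra\rho_\ra$, $c_\ro=C_\ro\rho_\ro$ and $v_\rb=v_0$.
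The sign of $c_\ro$ plays no role below.
The stress \eqref{eq:stress} is the one whose divergence is computed and analyzed in \cite[Sec.~3.1]{BM}, following \cite{BDHH}.
Its strain rate includes the term $(\dv v)^2$, which is not displayed in \cite[Sec.~2]{BM}.
\end{rem}

\section{Linear theory and local well-posedness}\label{sec:local}

Let $p,q\in(1,\infty)$ and $\mu$ satisfy
\begin{equation}\label{eq:pq}
\frac12+\frac1p+\frac1q<\mu\le1.
\end{equation}
We use the spaces
\[
\rX_0=\rL^q(G)^4,\qquad \rX_1=\{u\in\rW^{2,q}(G)^4: v=0,\ \del_\nu h=\del_\nu A=0\text{ on }\del G\},
\]
and $\rX_{\gamma,\mu}=(\rX_0,\rX_1)_{\mu-1/p,p}$, with norm $\|\cdot\|_{\gamma,\mu}$ and closed balls $\oB(u,r)$.
By \eqref{eq:pq} and \cite[Thm.~4.6.1]{Tri},
\begin{equation}\label{eq:emb}
\rX_{\gamma,\mu}\hookrightarrow\mathrm B^{2\mu-2/p}_{qp}(G)^4\hookrightarrow\rC^1(\oG)^4.
\end{equation}
For fixed $\kappa,\delta>0$, the set
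\[
V_\mu=\{u\in\rX_{\gamma,\mu}: h>\kappa\text{ and }0<A<1+\delta\text{ on }\oG\}
\]
is therefore open.
The space $\rL^p_\mu$ has the norm $\|t^{1-\mu}u\|_{\rL^p}$, and $u\in\rW^{1,p}_\mu$ means $u,u'\in\rL^p_\mu$.
We put
\begin{align*}
\bE_{0,\mu}(0,\tau)&=\rL^p_\mu(0,\tau;\rX_0),\\
\bE_{1,\mu}(0,\tau)&=\rW^{1,p}_\mu(0,\tau;\rX_0)\cap\rL^p_\mu(0,\tau;\rX_1)\cap\rC([0,\tau];\rX_{\gamma,\mu}),
\end{align*}
where the second space carries the sum of the three norms.
We omit the interval when it is $(0,\tau)$, and the index $\mu$ when $\mu=1$.
A \emph{solution} on $[0,\tau]$ is a $V_\mu$-valued function in $\bE_{1,\mu}$ that satisfies \eqref{eq:model} almost everywhere.
The external data will be measured by
\[
g(t)=\|v_\ra(t)\|_{\rL^{2q}}^2+\|v_\ro(t)\|_{\rL^{2q}}^2+\|v_\ro(t)\|_{\rL^{2q}}+\|f(t)\|_{\rX_0}.
\]

For $f=0$, our first result gives \cite[Thm.~3.1]{BM}.

\begin{thm}\label{thm:local}
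Assume \eqref{eq:pq}.
Let $u_0\in V_\mu$, $0<T<\infty$, $v_\ra,v_\ro\in\rL^{2p}(0,T;\rL^{2q}(G)^2)$ and $f\in\rL^p(0,T;\rX_0)$.
Then there are $T'\in(0,T]$ and $r,c>0$ such that $\oB(u_0,r)\subset V_\mu$, and every $u_1\in\oB(u_0,r)$ is the initial value of exactly one solution $u(\cdot;u_1)$ on $[0,T']$.
Furthermore:
\begin{enumerate}[(a)]
\item For all $u_1,u_2\in\oB(u_0,r)$, we have $\|u(\cdot;u_1)-u(\cdot;u_2)\|_{\bE_{1,\mu}(0,T')}\le c\|u_1-u_2\|_{\gamma,\mu}$.
\item For $0<s<T'$, the solution belongs to $\bE_1(s,T')$, and in particular to $\rC([s,T'];\rX_\gamma)$.
\item If the assumptions hold for every $T$, then $u=u(\cdot;u_0)$ extends to a maximal interval $[0,t_+)$.
If $t_+<\infty$, then, as $t\to t_+$, either $\dist_{\rX_{\gamma,\mu}}(u(t),\del V_\mu)\to0$, or $u(t)$ has no limit in $\rX_{\gamma,\mu}$.
\end{enumerate}
\end{thm}

We first rewrite the system.
Set
\[
m(A)=\frac{P^*\exp(-c^*(1-A))}{2\rho},\qquad
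b(u)=\frac1{\rho h}\Bigl(\frac{k_2(h-h_{\mathrm{crit}})_+\exp(-\alpha_\rb(1-A))}{|v|+v_\rb}-c_\ro|v|\Bigr),
\]
and
\[
\cH(u)w=-\sum_{k,l=1}^2a^{kl}\del_k\del_lw,\qquad (a^{kl})_{ij}=(1+\kt)\,m(A)\,\frac{\del^2\psi}{\del d_{ik}\,\del d_{jl}}(\nabla v).
\]
For $z=(w,\eta,\zeta)\in\rX_1$, we define
\[
\cA(u)z=\begin{pmatrix}
\cH(u)w-m(A)\Sigma(\nabla v)\bigl(h^{-1}\nabla\eta+c^*\nabla\zeta\bigr)+(v\cdot\nabla)w+\Ccor w^\perp+b(u)w\\
-d_\rh\Delta\eta+v\cdot\nabla\eta+h\dv w\\
-d_\rA\Delta\zeta+v\cdot\nabla\zeta+A\dv w
\end{pmatrix}.
\]
The remaining terms are collected in
\[
F(t,u)=f+\Bigl(\Ccor v_\ro^\perp+\frac{c_\ra\phi(v_\ra)+c_\ro(\phi(v-v_\ro)-\phi(v))}{\rho h},\,0,\,0\Bigr).
\]
Since $P/(2\rho h)=m(A)$ and $\nabla P=P(h^{-1}\nabla h+c^*\nabla A)$, the chain rule turns \eqref{eq:model} into
\begin{equation}\label{eq:evol}
u'+\cA(u)u=F(t,u).
\end{equation}
Let $\avg z=|G|^{-1}\bigl(0,\int_G\eta,\int_G\zeta\bigr)$ be the constant state at rest with the same masses as $z$.
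The components $\eta$ and $\zeta$ enter $\cA(u)z$ only through their derivatives, so
\begin{equation}\label{eq:kill}
\cA(u)\avg z=0\qquad\text{for all }u\in V_\mu\text{ and }z\in\rX_0.
\end{equation}

\subsection{Linear theory}
\

Fix $u_0\in V_\mu$ and put $L=\cA(u_0)$.
By \eqref{eq:emb}, the coefficients of $L$ are continuous on $\oG$.
Conditions (E) and (LS) below are stated in Appendix~\ref{sec:app}.

\begin{lem}\label{lem:ell}
The operator $\cH(u_0)$ with Dirichlet boundary conditions satisfies \textup{(E)} and \textup{(LS)}.
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality for the form \eqref{eq:S} gives
\begin{equation}\label{eq:convex}
\rD^2\psi(d)[\tilde d,\tilde d]=\frac{\psi(d)^2\,\bS\tilde d:\tilde d-(\bS d:\tilde d)^2}{\psi(d)^3}\ge\frac{\Dmin^2}{\psi(d)^3}\,\bS\tilde d:\tilde d .
\end{equation}
For $\tilde d=y\otimes\xi$ with $y,\xi\in\bR^2$, we have $\bS\tilde d:\tilde d=(y\cdot\xi)^2+e^{-2}|y|^2|\xi|^2$.
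Hence the real symmetric matrix $a(x,\xi)=\sum a^{kl}(x)\xi_k\xi_l$ is positive definite for $\xi\ne0$.
This is (E).

Let $x$, $\xi$, $\lambda$ be as in (LS).
By (E), the matrix $\lambda+a(x,\xi-s\nu)$ is invertible for every $s\in\bR$, so the ODE \eqref{eq:ode} has no characteristic root on the imaginary axis.
Its four-dimensional solution space thus splits as $Z_+\oplus Z_-$, where the elements of $Z_\pm$ decay exponentially at $\pm\infty$.

Suppose that $w\in Z_\pm$ and $w(0)=0$, so that $W=\mathbf 1_{\bR_\pm}w$ lies in $\rW^{1,2}(\bR)^2$.
We test \eqref{eq:ode} with $W$, integrate by parts once, and apply Plancherel's theorem.
This yields
\[
\lambda\int_\bR|\widehat W|^2\srd s+\int_\bR\bigl(a(x,\xi-s\nu)\widehat W\,\big|\,\widehat W\bigr)\srd s=0 .
\]
If $w\neq0$, both integrals are positive, contradicting $\lambda\notin(-\infty,0)$.
Hence $w\mapsto w(0)\in\bC^2$ is injective on $Z_+$ and on $Z_-$.
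As their dimensions add up to four, both maps are bijective.
\end{proof}

\begin{prop}\label{prop:lin}
There are $\tau_0\in(0,1]$ and $M\ge1$ such that for all $\tau\in(0,\tau_0]$, the map $z\mapsto(z'+Lz,z(0))$ is a bijection from $\bE_{1,\mu}$ onto $\bE_{0,\mu}\times\rX_{\gamma,\mu}$, and
\begin{equation}\label{eq:mr}
\|z\|_{\bE_{1,\mu}}\le M\bigl(\|z'+Lz\|_{\bE_{0,\mu}}+\|z(0)\|_{\gamma,\mu}\bigr).
\end{equation}
\end{prop}

\begin{proof}
The principal part of $L$ is $L_\#=\diag(\cH(u_0),-d_\rh\Delta,-d_\rA\Delta)$.
By Lemma~\ref{lem:ell} and Lemma~\ref{lem:DHP}, applied to each block, $L_\#+\omega$ has maximal $\rL^p$-regularity for some $\omega\geq0$.
We multiply the equation by $\exp(-\omega t)$, extend its right-hand side by zero beyond $\tau$, and apply Lemma~\ref{lem:PS}.
This solves the problem for $L_\#$, with a constant $M_0\ge1$ independent of $\tau\le1$.
The solution is unique because $-L_\#$ generates a semigroup.

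The difference $L-L_\#$ is of first order, so \eqref{eq:emb} gives
\[
\|(L-L_\#)z\|_{\bE_{0,\mu}}\le C\tau^{1/p}\max_{[0,\tau]}\|z\|_{\gamma,\mu}\le C\tau^{1/p}\|z\|_{\bE_{1,\mu}} .
\]
If $CM_0\tau_0^{1/p}\le\frac12$, a Neumann series proves the claim with $M=2M_0$.
\end{proof}

\subsection{Nonlinear estimates and proof of Theorem~\ref{thm:local}}
\

Equation \eqref{eq:evol} can be written as
\[
u'+Lu=N(u),\qquad N(u)\coloneqq(L-\cA(u))u+F(\cdot,u).
\]
For $u\in\bE_{1,\mu}$, we set
\[
[u]=\max_{[0,\tau]}\|u-u_0\|_{\gamma,\mu}+\|u-\avg{u_0}\|_{\rL^p_\mu(0,\tau;\rX_1)} .
\]
Then $[u]\le[\tilde u]+\|u-\tilde u\|_{\bE_{1,\mu}}$.
For a fixed $u$ with $u(0)=u_0$, we have $[u]\to0$ as $\tau\to0$.
We abbreviate $\|g\|_p=\|g\|_{\rL^p(0,\tau)}$.

\begin{lem}\label{lem:N}
There are $R_0>0$ and $K\ge1$, independent of $\tau\le1$ and of the external data, such that $\oB(u_0,R_0)\subset V_\mu$ and, whenever $[u],[\tilde u]\le R_0$,
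\begin{align}
\|N(u)\|_{\bE_{0,\mu}}&\le K\bigl([u]^2+\|g\|_p\bigr),\label{eq:N1}\\
\|N(u)-N(\tilde u)\|_{\bE_{0,\mu}}&\le K\bigl([u]+[\tilde u]+\|g\|_p\bigr)\|u-\tilde u\|_{\bE_{1,\mu}}.\label{eq:N2}
\end{align}
\end{lem}

\begin{proof}
Choose $R_0$ with $\oB(u_0,R_0)\subset V_\mu$.
Every coefficient of $\cA(u)$, including $b(u)$, is a locally Lipschitz function of $(v,h,A,\nabla v)$ on $\{h>0\}$.
For $u$ in the ball, these arguments stay in a compact subset of $\{h>0\}$ by \eqref{eq:emb}.
Thus $\cA\colon\oB(u_0,R_0)\to\mathcal L(\rX_1,\rX_0)$ is Lipschitz, say with constant $K\ge1$.

The derivative $\rD\phi$ is positively homogeneous of degree one and smooth away from zero, hence globally Lipschitz.
Therefore $\phi(v-v_\ro)-\phi(v)$ is bounded by $C|v_\ro|(|v|+|v_\ro|)$ and is Lipschitz in $v$ with constant $C|v_\ro|$.
After enlarging $K$, the map $F(t,\cdot)\colon\oB(u_0,R_0)\to\rX_0$ is bounded by $Kg(t)$ and Lipschitz with constant $Kg(t)$.

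By \eqref{eq:kill}, we have
\begin{align*}
N(u)&=(\cA(u_0)-\cA(u))(u-\avg{u_0})+F(\cdot,u),\\
N(u)-N(\tilde u)&=(\cA(u_0)-\cA(u))(u-\tilde u)+(\cA(\tilde u)-\cA(u))(\tilde u-\avg{u_0})\\
&\quad+F(\cdot,u)-F(\cdot,\tilde u).
\end{align*}
Taking norms and using $t^{1-\mu}\le1$ gives both estimates.
\end{proof}

Let $\bar u$ solve $\bar u'+L\bar u=0$ with $\bar u(0)=u_0$, and put $\eps_0=\min\{R_0/2,\,1/(10MK)\}$.
The next proposition underlies all three theorems.

\begin{prop}\label{prop:fix}
Let $0<\eps\le\eps_0$ and $0<\tau\le\tau_0$, and assume that $[\bar u]\le\eps$ and $\|g\|_p\le\eps^2$.
Then each $u_1\in\oB(u_0,\eps^2)$ is the initial value of a solution $u$ on $[0,\tau]$ with $\|u-\bar u\|_{\bE_{1,\mu}}\le\eps$.
Any two such solutions satisfy
\begin{align}
\|u-\tilde u\|_{\bE_{1,\mu}}&\le2M\|u(0)-\tilde u(0)\|_{\gamma,\mu},\label{eq:lip}\\
\|N(u)-N(\tilde u)\|_{\bE_{0,\mu}}&\le10MK\eps\,\|u(0)-\tilde u(0)\|_{\gamma,\mu}.\label{eq:err}
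\end{align}
\end{prop}

\begin{proof}
On the ball $\|u-\bar u\|_{\bE_{1,\mu}}\le\eps$ we have $[u]\le2\eps\le R_0$.
For $u$ in this ball, let $\Gamma u$ solve $z'+Lz=N(u)$ with $z(0)=u_1$.
By \eqref{eq:mr} and \eqref{eq:N1},
\[
\|\Gamma u-\bar u\|_{\bE_{1,\mu}}\le M(5K\eps^2+\eps^2)\le\eps .
\]
By \eqref{eq:N2}, the map $N$ is Lipschitz on the ball with constant $5K\eps\le1/(2M)$.
So $\Gamma$ is a contraction of the ball, and its fixed point is a solution.
For two solutions in the ball, \eqref{eq:mr} gives
\[
\|u-\tilde u\|_{\bE_{1,\mu}}\le\tfrac12\|u-\tilde u\|_{\bE_{1,\mu}}+M\|u(0)-\tilde u(0)\|_{\gamma,\mu}.
\]
This proves \eqref{eq:lip}, and the Lipschitz bound for $N$ then gives \eqref{eq:err}.
\end{proof}

As the constants do not depend on the external data, the proposition applies equally on any interval $[s,s+\tau]$, with the weight $(t-s)^{1-\mu}$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
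We have $g\in\rL^p(0,T)$, so $[\bar u]$ and $\|g\|_p$ tend to zero with $\tau$.
Proposition~\ref{prop:fix} gives existence and (a), with $T'=\tau$ small, $r=\eps_0^2$ and $c=2M$.

For uniqueness, let $u$, $\tilde u$ be solutions on some interval $[0,T']$ with the same initial value, and let $[0,s]$ be the largest interval on which they agree.
Suppose that $s<T'$.
We move the time origin to $s$ and take $u(s)$ in place of $u_0$.
For small $\tau$, \eqref{eq:mr} and \eqref{eq:N2} give
\[
\|u-\tilde u\|_{\bE_{1,\mu}}\le MK\bigl([u]+[\tilde u]+\|g\|_p\bigr)\|u-\tilde u\|_{\bE_{1,\mu}} .
\]
The bracket tends to zero with $\tau$.
Hence the solutions agree beyond $s$, a contradiction.

Part (b) follows from the embedding in Lemma~\ref{lem:PS} with $\mu=1$, since the weight is bounded away from zero on $[s,T']$.

For (c), let $t_+$ be the supremum of the existence times.
By uniqueness, we obtain a solution on $[0,t_+)$.
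Suppose that $t_+<\infty$ and that $u(t)\to u_+$ in $\rX_{\gamma,\mu}$ as $t\to t_+$.
If $u_+\in V_\mu$, we apply Proposition~\ref{prop:fix} with $u_+$ in place of $u_0$, with $\eps=\eps_0$, and with $\tau<t_+$ so small that also $\|g\|_{\rL^p(t_+-\tau,t_++\tau)}\le\eps_0^2$.
For $s<t_+$ close to $t_+$, this yields a solution on $[s,s+\tau]$ starting at $u(s)$.
It agrees with $u$ on $[s,t_+)$ and extends $u$ beyond $t_+$, which is impossible.
Hence $u_+\in\del V_\mu$, and $\dist_{\rX_{\gamma,\mu}}(u(t),\del V_\mu)\to0$.
\end{proof}

\section{Global well-posedness close to equilibria}\label{sec:global}

From now on, $\mu=1$ and $\frac1p+\frac1q<\frac12$.
We fix a constant state $u_*=(0,h_*,A_*)$ with $h_*>\kappa$ and $A_*\in(0,1]$.
If $g=0$, then every constant state at rest in $V$ is an equilibrium by \eqref{eq:kill}.
The case $\Ccor=c_\ro=k_2=0$ of the following theorem contains both parts of \cite[Thm.~4.1]{BM}.

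\begin{thm}\label{thm:global}
Let $v_\ra=v_\ro=0$ and $f=0$, and let $\kt\in[0,1]$ and $\Dmin>0$ be arbitrary.
There are $r,C,\omega>0$ such that for $u_1\in\rX_\gamma$ with $\|u_1-u_*\|_\gamma<r$, the solution with initial value $u_1$ is global and satisfies
\[
\|u(t)-\avg{u_1}\|_\gamma\le C\exp(-\omega t)\,\|u_1-\avg{u_1}\|_\gamma,\qquad t\ge0 .
\]
In particular, $u_*$ is stable in $\rX_\gamma$.
\end{thm}

We use the results of Section~\ref{sec:local} with $u_0=u_*$, and fix any $\tau\in(0,\tau_0]$.
By \eqref{eq:kill}, we have $\bar u=u_*$, so $[\bar u]=0$.
Thus $\eps$ in Proposition~\ref{prop:fix} can be decreased without shortening the time step.

We have $\Sigma(0)=-(1-\kt)I$, $\rD^2\psi(0)=\bS/\Dmin$ and $\dv(\bS\nabla w)=e^{-2}\Delta w+\nabla\dv w$.
Hence
\[
Lz=\begin{pmatrix}
-a_*(e^{-2}\Delta w+\nabla\dv w)+\pi_1\nabla\eta+\pi_2\nabla\zeta+\Ccor w^\perp+b_*w\\
-d_\rh\Delta\eta+h_*\dv w\\
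-d_\rA\Delta\zeta+A_*\dv w
\end{pmatrix},
\]
where $a_*=(1+\kt)m(A_*)/\Dmin>0$, and the constants $\pi_1=(1-\kt)m(A_*)/h_*$, $\pi_2=c^*h_*\pi_1$ and $b_*=b(u_*)$ are nonnegative.

\begin{lem}\label{lem:contr}
There are an equivalent norm $\|\cdot\|_*$ on $\rX_\gamma$ and $\theta_0\in(0,1)$ such that every $z\in\bE_1$ with $z'+Lz=0$ and $\avg{z(0)}=0$ satisfies $\|z(\tau)\|_*\le\theta_0\|z(0)\|_*$.
\end{lem}

\begin{proof}
By the divergence theorem, $\avg{z(t)}=0$ for all $t$.
Write $\|\cdot\|_2$ for the norm of $\rL^2(G)$, and for $s>0$ let
\[
|z|_*^2=\|w\|_2^2+\frac{\pi_1+s}{h_*}\|\eta\|_2^2+\frac{\pi_2+s}{A_*}\|\zeta\|_2^2 .
\]
As $q>2$, we may differentiate this expression in time and integrate by parts.
The Coriolis term drops out, and the coupling terms containing $\pi_1$ and $\pi_2$ cancel.
Discarding nonnegative terms and then using Young's inequality, we get
\begin{align*}
-\frac12\frac{\mathrm d}{\mathrm dt}|z|_*^2
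&\ge\frac{a_*}{e^2}\|\nabla w\|_2^2+\frac{sd_\rh}{h_*}\|\nabla\eta\|_2^2+\frac{sd_\rA}{A_*}\|\nabla\zeta\|_2^2-s\int_Gw\cdot\nabla(\eta+\zeta)\srd x\\
&\ge\frac{a_*}{e^2}\|\nabla w\|_2^2-\frac s2\Bigl(\frac{h_*}{d_\rh}+\frac{A_*}{d_\rA}\Bigr)\|w\|_2^2+\frac{sd_\rh}{2h_*}\|\nabla\eta\|_2^2+\frac{sd_\rA}{2A_*}\|\nabla\zeta\|_2^2 .
\end{align*}
Poincar\'e's inequality applies to $w$, which vanishes on $\del G$, and to $\eta$ and $\zeta$, which have mean zero.
We may therefore fix $s$ so small that the last line is at least $\lambda|z|_*^2$ for some $\lambda>0$.
It follows that
\begin{equation}\label{eq:weak}
|z(t)|_*\le\exp(-\lambda t)|z(0)|_* .
\end{equation}

The function $tz$ vanishes at $t=0$ and solves $(tz)'+L(tz)=z$.
By \eqref{eq:mr} and H\"older's inequality,
\[
\tau\|z(\tau)\|_\gamma\le M\|z\|_{\bE_0}\le C\max_{[0,\tau]}\|z\|_2^{2/q}\|z\|_{\rL^\infty(G)}^{1-2/q}\le C'|z(0)|_*^{2/q}\|z(0)\|_\gamma^{1-2/q}.
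\]
The last step uses \eqref{eq:weak}, \eqref{eq:emb}, and \eqref{eq:mr} for $z$ itself.
Young's inequality now provides $C_1>0$, independent of $z$, with
\begin{equation}\label{eq:strong}
\|z(\tau)\|_\gamma\le\tfrac12\|z(0)\|_\gamma+C_1|z(0)|_* .
\end{equation}

Put $\theta_0=\frac12(1+\exp(-\lambda\tau))\in(\frac12,1)$, and define $\beta>0$ by $\exp(-\lambda\tau)+\beta C_1=\theta_0$.
Adding $\beta$ times \eqref{eq:strong} to \eqref{eq:weak} at $t=\tau$ proves the claim for $\|\cdot\|_*=|\cdot|_*+\beta\|\cdot\|_\gamma$.
\end{proof}

The parameter $s$ is what makes the case $\kt=1$, in which $\pi_1=\pi_2=0$, no different from the others.
We now pass to the nonlinear problem, keeping the external data for later use.

\begin{prop}\label{prop:contr}
There are $\eps\in(0,\eps_0]$, $R>0$ and $\theta\in(0,1)$ with the following property.
If $\|g\|_p\le\eps^2$, then Proposition~\ref{prop:fix} applies to all initial values in $D=\{u_1\in\rX_\gamma:\|u_1-u_*\|_*\le R\}$, and
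\begin{equation}\label{eq:contr}
\|u(\tau;u_1)-u(\tau;u_2)\|_*\le\theta\|u_1-u_2\|_*\qquad\text{for }u_1,u_2\in D\text{ with }\avg{u_1}=\avg{u_2}.
\end{equation}
\end{prop}

\begin{proof}
Let $\eps\le\eps_0$, and let $u$, $\tilde u$ be the solutions starting at $u_1,u_2\in\oB(u_*,\eps^2)$, where $\avg{u_1}=\avg{u_2}$.
Let $z$ solve $z'+Lz=0$ with $z(0)=u_1-u_2$.
Then $y=u-\tilde u-z$ solves $y'+Ly=N(u)-N(\tilde u)$ with $y(0)=0$.
By \eqref{eq:mr} and \eqref{eq:err}, we have $\|y(\tau)\|_\gamma\le10M^2K\eps\|u_1-u_2\|_\gamma$.
Together with Lemma~\ref{lem:contr}, this gives
\[
\|u(\tau)-\tilde u(\tau)\|_*\le(\theta_0+C\eps)\|u_1-u_2\|_* ,
\]
with $C$ independent of $\eps$.
Choose $\eps$ so that $\theta=\theta_0+C\eps<1$, and then $R$ so that $D\subset\oB(u_*,\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Put $u_\infty=\avg{u_1}$.
Since $u_\infty-u_*=\avg{u_1-u_*}$, we have
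\begin{equation}\label{eq:mean}
\|u_\infty-u_*\|_*+\|u_1-u_\infty\|_*\le C\|u_1-u_*\|_\gamma ,
\end{equation}
and we choose $r=R/C$.
Then the closed $\|\cdot\|_*$-ball of radius $\|u_1-u_\infty\|_*$ around $u_\infty$ lies in $D$.
We compare $u$ with the stationary solution $u_\infty$.
As $\avg{u(t)}=u_\infty$ by the divergence theorem, Proposition~\ref{prop:contr} shows inductively that $u$ exists on $[0,n\tau]$, that
\[
\|u(n\tau)-u_\infty\|_*\le\theta^n\|u_1-u_\infty\|_* ,
\]
and hence that $u(n\tau)\in D$.
For $t\in[n\tau,(n+1)\tau]$, estimate \eqref{eq:lip} gives $\|u(t)-u_\infty\|_\gamma\le2M\|u(n\tau)-u_\infty\|_\gamma$.
This proves the decay with $\omega=-\tau^{-1}\log\theta$.
Combining it with \eqref{eq:mean}, we get $\sup_{t\ge0}\|u(t)-u_*\|_\gamma\le C'\|u_1-u_*\|_\gamma$, so $u_*$ is stable.
\end{proof}

\section{Time-periodic solutions}\label{sec:per}

We keep $p$, $q$ and $u_*$ as in Section~\ref{sec:global}, and fix a period $T>0$.

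\begin{thm}\label{thm:per}
Let $\kt\in[0,1]$, $\Dmin>0$ and $k_2\ge0$ be arbitrary.
There are $\delta_0,r_1,C>0$ with the following property.
Suppose that $v_\ra$, $v_\ro$ and $f$ are $T$-periodic, that $\avg{f(t)}=0$ for almost all $t$, and that $\|g\|_{\rL^p(0,T)}\le\delta_0$.
Then \eqref{eq:model} has exactly one $T$-periodic solution $u$ with $\avg u=u_*$ and $\|u-u_*\|_{\bE_1(0,T)}\le r_1$.
It satisfies
\begin{equation}\label{eq:size}
\|u-u_*\|_{\bE_1(0,T)}\le C\|g\|_{\rL^p(0,T)} .
\end{equation}
Moreover, if $\avg{u_1}=u_*$ and $\|u_1-u_*\|_\gamma\le r_1$, then $u(\cdot;u_1)$ is global, and $\|u(t;u_1)-u(t)\|_\gamma$ decays exponentially.
\end{thm}

\begin{rem}
To recover \cite[Thm.~5.2]{BM}, let $r\in(0,r_1)$.
Suppose that the norms of $v_\ra$ and $v_\ro$ in $\rL^{2p}(0,T;\rL^{2q}(G)^2)$ add up to at most $\delta_1$, and that $\|f\|_{\bE_0(0,T)}\le\delta_2$.
Then
\[
\|g\|_{\rL^p(0,T)}\le\delta_1^2+T^{1/(2p)}\delta_1+\delta_2 .
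\]
Once the right-hand side is at most $\min\{\delta_0,r/C\}$, we have existence and uniqueness in the ball of radius $r$.
The norm used in \cite{BM} is equivalent to ours, which affects only the constants.

Although $\delta_1$ is introduced before $r$ in the wording of \cite{BM}, it has to depend on $r$.
Otherwise, by uniqueness, the solution would lie in all these balls and equal $u_*$.
But $u_*$ is not a solution when $f=0$, $v_\ro=0$ and $c_\ra v_\ra\ne0$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Choose an integer $n$ with $\tau=T/n\le\tau_0$, and take $\eps$, $R$, $\theta$ and $D$ from Proposition~\ref{prop:contr}.
Write $g_T=\|g\|_{\rL^p(0,T)}$, and assume $\delta_0\le\eps^2$.
For $j=1,\dots,n$, let $\Phi_j\colon D\to\rX_\gamma$ be the solution map from time $(j-1)\tau$ to time $j\tau$.
Each $\Phi_j$ satisfies \eqref{eq:contr}, and it preserves $\avg\cdot$ because $\avg f=0$.

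On each of these intervals, the solution starting at $u_1\in D$ satisfies $[u]\le\|u-u_*\|_{\bE_1}\le\eps$.
We apply \eqref{eq:mr} to $u-u_*$, use \eqref{eq:N1}, and absorb the quadratic term by means of $MK\eps\le\frac12$.
This gives
\begin{equation}\label{eq:step}
\|u-u_*\|_{\bE_1}\le2MK\bigl(\|u_1-u_*\|_\gamma+g_T\bigr).
\end{equation}
In particular, $\|\Phi_j(u_*)-u_*\|_*\le C_2g_T$ for a constant $C_2$.

Put $R'=C_2g_T/(1-\theta)$, and decrease $\delta_0$ so that $R'\le R$.
For $R'\le\varrho\le R$, consider the closed set
\[
D_\varrho=\{u_1\in\rX_\gamma:\avg{u_1}=u_*,\ \|u_1-u_*\|_*\le\varrho\}.
\]
For $u_1\in D_\varrho$, \eqref{eq:contr} gives $\|\Phi_j(u_1)-u_*\|_*\le\theta\varrho+C_2g_T\le\varrho$.
So each $\Phi_j$ is a contraction of $D_\varrho$ into itself.
The period map $\Phi_n\circ\dots\circ\Phi_1$ thus has exactly one fixed point in $D_R$, and this point lies in $D_{R'}$.
The solution $u$ starting there extends $T$-periodically to $\bR$.
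As $u(j\tau)\in D_{R'}$ for all $j$, summing \eqref{eq:step} over the $n$ intervals yields \eqref{eq:size}.

Finally, choose $r_1$ with $\oB(u_*,r_1)\subset D$, and decrease $\delta_0$ so that $C\delta_0\le r_1$.
Any periodic solution as in the statement starts at a fixed point in $D_R$, so it equals $u$ by the uniqueness in Theorem~\ref{thm:local}.
A solution starting anywhere in $D_R$ lies in $D_R$ at all times $j\tau$, so it is global.
Its $\|\cdot\|_*$-distance from $u$ shrinks by the factor $\theta$ in each step, and \eqref{eq:lip} covers the intermediate times.
\end{proof}

\section{Conclusion and outlook}\label{sec:concl}

Besides the local Lipschitz continuity of the coefficients, the proofs use three features of the model: the convexity inequality \eqref{eq:convex}, the identity \eqref{eq:kill} together with conservation of mass, and the signs of the coefficients of $\cA(u_*)$.
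This explains why the sizes of $\Dmin$, $k_2$ and $\Ccor$ affect only the constants.
These constants are not claimed to be uniform as $\Dmin\to0$.
The diffusion in the balance laws is essential in Lemma~\ref{lem:contr}, so the long-time behavior for $d_\rh=d_\rA=0$ requires a different argument.

\appendix

\section{Linear maximal regularity}\label{sec:app}

A closed, densely defined operator $B$ in a Banach space $\rX_0$ with domain $\rX_1$ has \emph{maximal $\rL^p$-regularity} if, for each $f\in\rL^p(\bR_+;\rX_0)$, the problem $z'+Bz=f$, $z(0)=0$ has a unique solution in $\rW^{1,p}(\bR_+;\rX_0)\cap\rL^p(\bR_+;\rX_1)$.
In this case, $-B$ generates an analytic semigroup.

Consider $B=-\sum_{k,l}a^{kl}(x)\del_k\del_l$ with $a^{kl}\in\rC(\oG;\bR^{n\times n})$, subject to Dirichlet or Neumann boundary conditions, and let $a(x,\xi)=\sum_{k,l}a^{kl}(x)\xi_k\xi_l$.
We use ellipticity and the Lopatinskii--Shapiro condition in the following form.
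\begin{enumerate}
\item[(E)] The matrix $a(x,\xi)$ is symmetric and positive definite for all $x\in\oG$ and $\xi\in\bR^2\setminus\{0\}$.
\item[(LS)] Let $x\in\del G$, let $\xi\in\bR^2$ be orthogonal to $\nu=\nu(x)$, and let $\lambda\in\bC\setminus(-\infty,0)$ with $(\lambda,\xi)\ne0$.
Then the solutions of
\begin{equation}\label{eq:ode}
\lambda w(y)+a(x,\xi+\mri\nu\del_y)w(y)=0
\end{equation}
that tend to zero as $y\to+\infty$ are mapped bijectively onto $\bC^n$ by $w\mapsto w(0)$ in the Dirichlet case, and by $w\mapsto w'(0)$ in the Neumann case.
\end{enumerate}
Both conditions hold for $-d\Delta$ with $d>0$ and Neumann boundary conditions, since the decaying solutions are the multiples of $\exp\bigl(-y\sqrt{\lambda/d+|\xi|^2}\bigr)$.

\begin{lem}[{special case of \cite[Thm.~8.2]{DHP}}]\label{lem:DHP}
Let $G$ be a bounded $\rC^2$-domain and $p,q\in(1,\infty)$, and assume \textup{(E)} and \textup{(LS)}.
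Consider $B$ in $\rL^q(G)^n$, defined on the functions in $\rW^{2,q}(G)^n$ that satisfy the boundary condition.
Then $B+\omega$ has maximal $\rL^p$-regularity for all sufficiently large $\omega$.
\end{lem}

\begin{lem}[{\cite[Thm.~2.4, Prop.~3.1 and Thm.~3.2]{PS}}]\label{lem:PS}
Let $B$ have maximal $\rL^p$-regularity, let $\frac1p<\mu\le1$, and set $\rX_{\gamma,\mu}=(\rX_0,\rX_1)_{\mu-1/p,p}$.
Then
\[
\rW^{1,p}_\mu(\bR_+;\rX_0)\cap\rL^p_\mu(\bR_+;\rX_1)\hookrightarrow\mathrm{BUC}([0,\infty);\rX_{\gamma,\mu}),
\]
and $z\mapsto(z'+Bz,z(0))$ is an isomorphism from the space on the left onto $\rL^p_\mu(\bR_+;\rX_0)\times\rX_{\gamma,\mu}$.
\end{lem}

By reflection at the right endpoint and a cut-off, the embedding also holds on bounded intervals.

\end{document}
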